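# Spectral gaps, level depletion and the localization transition in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat uniform random graphs with $n$ vertices and about $Rn$ edges as tight-binding lattices, and ask how unlikely it is for an energy window to lose its levels. For every $R>1/2$, near every energy at which the limiting tree conducts, we prove that the giant component leaves a window empty with probability between $e^{-Cn}$ and $e^{-Jn}$. The constants $C,J>0$ do not depend on the width of the window. Where the spectrum is pure point, most windows of width $\eta$ can instead be almost emptied with probability at least $\exp[-Cn\eta\log(1/\eta)]$. The cost of depletion is therefore an order parameter for the localization transition, defined by the energy levels alone. The proof shows that solutions of the cavity equations minimize a convex function on a product of hyperbolic planes.

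---

A phase transition is most clearly identified by a quantity that vanishes in one phase and is positive in the other. For the Anderson transition such quantities are usually built from wavefunctions or Green functions. The energy levels are used in a different way, by comparing their spacings with a few standard distributions. Here we extract an order parameter from the levels of a random graph, and prove that it separates the metallic phase from the localized one.

Kleftogiannis and Amanatidis [1] computed the level spacings of the giant component of uniform random graphs. As the ratio $R$ of edges to vertices decreases, they found Wigner-Dyson, then semi-Poisson, then Poisson statistics, with a critical ratio that depends on the energy. The theory of this transition goes back to Refs. [2,3]. Random-matrix statistics have now been proved for Erdős–Rényi graphs with diverging mean degree [4] and for random regular graphs [5]. At fixed $R$, the limiting tree has absolutely continuous spectrum when $R$ is large [6], and its averaged density of states has an almost everywhere positive density for all $R>1/2$ [7]. For percolation on regular trees, absolutely continuous spectrum is absent just above the classical threshold [8].

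The tail of the spacing distribution is governed by the probability of finding too few levels in a window $I$. Metz and Pérez Castillo [9] studied such probabilities with the replica method, and Bordenave and Caputo [10] proved a large deviation principle for the local structure of the graph. Standard concentration inequalities give a bound $\exp(-\mathrm{const}\cdot|I|^2n)$, whose exponent vanishes as the window shrinks. We show that in the metallic phase the true exponent does not vanish.

Let $G$ be uniform among simple graphs with $n$ labelled vertices and $m$ edges, where $m/n\to R>1/2$. The Hamiltonian $H$ is its adjacency matrix. Let $N_{\rm all}(I)$ be the number of its eigenvalues in $I$, and $N(I)\le N_{\rm all}(I)$ the number belonging to the largest component.

The graph converges locally to the Galton–Watson tree $T$ with root $o$ and Poisson offspring of mean $2R$. The adjacency operator of $T$ is almost surely essentially self-adjoint [11]. Let $\mu_o$ be its spectral measure at the root, and put

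$$g(z)=\int\frac{d\mu_o(\lambda)}{\lambda-z},\qquad z\in\mathbb H=\{\operatorname{Im}z>0\}.$$

The limiting density of states is $\bar\mu=\mathbb E\mu_o$. Its atoms form the countable set $\mathbb A\ni0$ of eigenvalues of finite trees [12].

We call $E\notin\mathbb A$ *conducting* if $g(E)=\lim_{\eta\downarrow0}g(E+i\eta)$ exists and is finite almost surely, and

$$\rho(E)=\pi^{-1}\,\mathbb E\operatorname{Im}g(E)>0 .$$

The limit exists for almost every $E$, and $\rho$ is the density of the averaged absolutely continuous part of $\mu_o$. Up to a null set, the conducting energies therefore make up the whole metallic phase. By Theorem 1 of Ref. [6], $\int\rho\to1$ as $R\to\infty$.

**Theorem 1 (metallic phase).** *Let $R>1/2$, let $E$ be conducting, and let $0<\rho_0<\rho(E)$. There are an open interval $U\ni E$ and constants $0<J<C<\infty$ such that, for every interval $I\subset U$ of positive length and all $n\ge n_0(I)$,*

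$$e^{-Cn}\le\mathbb P\big(N_{\rm all}(I)=0\big)\le\mathbb P\big(N(I)<\rho_0|I|n\big)\le e^{-Jn}.$$

**Theorem 2 (localized phase).** *Suppose that $\mu_o$ is almost surely pure point on a bounded open interval $U$, and let $0<\delta<1$. There is $C<\infty$ with the following property. For all small $\eta$, and all $t\in U$ outside a set of measure $\delta$, the window $I=[t,t+\eta]$ satisfies*

$$\mathbb P\big(N_{\rm all}(I)\le\delta\eta n\big)\ge\exp\big[-Cn\eta\log(1/\eta)\big]$$

*for all large $n$.*

By Ref. [7], most of these windows typically hold of order $\eta n$ levels, so for small $\delta$ Theorem 2 describes a real depletion. The two theorems show that

$$\mathcal J(E)=\lim_{\delta\downarrow0}\ \lim_{\varepsilon\downarrow0}\ \inf_{I\subset(E-\varepsilon,E+\varepsilon)}\ \liminf_{n\to\infty}\ -\frac1n\log\mathbb P\big(N(I)\le\delta|I|n\big)$$

is positive and finite at every conducting energy, and zero throughout any open interval of pure point spectrum.

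For comparison, consider a window holding $s=n\bar\mu(I)$ levels on average. Independent Poisson spacings leave it empty with probability $e^{-s}$, and semi-Poisson spacings with probability $(1+s)e^{-2s}$. In both cases the cost per vertex vanishes with the window. The Wigner surmise gives roughly $e^{-\pi s^2/4}$, an infinite cost per vertex. Theorem 1 shows that none of the three laws describes such gaps in the metallic phase.

The mechanism behind Theorem 1 is a stability property of the cavity equations. For an edge $ux$ of a graph, let $g_{u\to x}(z)$ be the root Green function of the tree of non-backtracking walks that start at $u$ and do not step first to $x$. These *messages* lie in $\mathbb H$ and satisfy

$$\frac1{g_{x\to u}}=g_{u\to x}-Z_x,\qquad Z_x=z+\sum_{u\sim x}g_{u\to x}.\tag{1}$$

The Green function of the universal cover at $x$ is $\mathcal G_x=-1/Z_x$. We write $\tilde\mu_x$ for its spectral measure.

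**Theorem 3.** *Let $E$ be conducting. Let $G_k$ be finite graphs that converge locally to $T$, with mean degrees tending to $2R$, and let $o_k$ be a uniform vertex. For any $z_k\to E$ in $\mathbb H$,*

$$(G_k,o_k,\mathcal G_{o_k}(z_k))\to(T,o,g(E))\quad\text{in distribution.}$$

No independence is assumed, and $\operatorname{Im}z_k$ may tend to zero arbitrarily fast. The stability results of Refs. [6,13–15] concern random perturbations of a regular or nearly regular tree. They do not cover the atypical graphs that arise in a large deviation.

Our proof draws on several earlier ideas. Hyperbolic geometry was used for Green functions on trees in Ref. [14]. The function constructed below is modelled on the gauge formulation of the Bethe approximation [16] and on its convexity for matchings [17,18]. Lemma 2 is closely related to the calculation of the geometric entanglement of W states [19]. Lemma 3 is an approximate form of the translation submodularity of discrete convex analysis [20].

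We begin at a single vertex. Give $\mathbb H$ its hyperbolic metric, and attach to $c=\zeta+ih\in\mathbb H$ the Hermitian norm

$$\|(a,b)\|_c^2=\frac{|a-\zeta b|^2+h^2|b|^2}{h}$$

on $\mathbb C^2$. Its matrix is denoted $Q_c$. We identify $g\in\mathbb C$ with the line through $(g,1)$.

These norms are equivariant under $SL_2(\mathbb R)$. They also satisfy $\|\sigma v\|_{c^*}=\|v\|_c$, where $\sigma(a,b)=(b,a)$ and $c\mapsto c^*=1/\bar c$ is an isometry of $\mathbb H$.

A tangent vector $\xi$ at $c$, with geodesic $c(s)=\exp_c(s\xi)$, determines a real traceless matrix $X$, self-adjoint for $\|\cdot\|_c$, such that

$$\|e^{sX}v\|_{c(\operatorname{Re}s)}=\|v\|_c,\qquad s\in\mathbb C.\tag{2}$$

Its eigenvalues are $\pm|\xi|/2$, and its eigenlines are the two real endpoints of the geodesic. For $c(s)=ie^s$ it is $\operatorname{diag}(\frac12,-\frac12)$, and the general case follows by equivariance.

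For a vertex with $d\ge1$ legs, let $W_z$ be the multilinear form on $(\mathbb C^2)^d$ that takes the value $z+\sum_ug_u$ on the vectors $(g_u,1)$. Define

$$F_z(c_1,\dots,c_d)=\log\max\big\{|W_z(v_1,\dots,v_d)|:\ \|v_u\|_{c_u}=1\text{ for all }u\big\}.$$

This function is continuous in all its variables. By Eq. (2) it is $\frac12$-Lipschitz in each $c_u$.

**Lemma 1.** *The function $F_z$ is convex along geodesics of $\mathbb H^d$. Let $v$ be a maximizer at $c$, let $\xi=(\xi_u)$ be a tangent vector, and put $f(s)=W_z(e^{sX_1}v_1,\dots,e^{sX_d}v_d)$. Then $\lambda(\xi)=f'(0)/f(0)$ is real and*

$$D(\xi):=F_z(\exp_c\xi)-F_z(c)-\lambda(\xi)\ge0 .$$

*If $D(\xi)=0$, then $(e^{itX_u}v_u)_u$ is a maximizer at $c$ for every real $t$.*

*Proof.* By Eq. (2), $F_z(c(s))$ is the supremum of $\log|f(s+it)|$ over real $t$ and over all unit vectors $v$. It is convex by Hadamard's three-lines theorem.

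At a maximizer, the functional $W_z(v_1,\dots,\cdot,\dots,v_d)/W_z(v)$ has norm one and equals one at $v_u$. It is therefore $\langle v_u,\cdot\rangle_{c_u}$, and $\lambda=\sum_u\langle v_u,X_uv_u\rangle_{c_u}$ is real. The convex function $F_z(c(s))$ lies above $\log|f(s)|$ and touches it at $s=0$. This gives $D\ge0$.

If $D(\xi)=0$, convexity shows that $f(s)e^{-\lambda s}/f(0)$ has modulus at most one for $0\le\operatorname{Re}s\le1$. At $s=0$ it equals one and has zero derivative. A nonconstant function $1+as^k+\cdots$ with $k\ge2$ exceeds one in modulus somewhere in that strip. The function is thus constant, and $|f(it)|=|f(0)|$. ∎

**Lemma 2.** *Let $\operatorname{Im}z\ge0$, $g_u\in\mathbb H$ and $Z=z+\sum_ug_u$. Suppose that $p_u=\operatorname{Im}g_u/\operatorname{Im}Z<1$ for all $u$. Define the centres $c_u=\zeta_u+ih_u$ by*

$$\zeta_u=g_u-p_uZ\in\mathbb R,\qquad h_u=|Z|\sqrt{p_u(1-p_u)}.\tag{3}$$

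*Then $(g_u)$ is a maximizer at $c$. If $z$ is real, the following also hold, with $D$ defined from this maximizer.*

*(a) For $d\ge3$, the maximizers are exactly $(\zeta_u+e^{i\varphi}p_uZ)_u$ with $\varphi\in\mathbb R$.*

*(b) If $D(\xi)=0$, then either all $\xi_u$ vanish or none does. For $d\ge3$, every nonzero $\xi_u$ is vertical.*

*Proof.* Put $p_0=1-\sum_up_u\ge0$, and write a general argument as $\zeta_u+p_uZy_u$. Maximality of $y=(1,\dots,1)$ is the inequality

$$\Big|p_0+\sum_up_uy_u\Big|^2\le\prod_u(1+a_u),\qquad a_u=p_u(|y_u|^2-1)>-1 .$$

Split the legs according to whether $|y_u|>1$. The Cauchy–Schwarz inequality gives

$$\Big(p_0+\sum_up_u|y_u|\Big)^2\le\Big(1+\sum_{a_u>0}a_u\Big)\Big(1+\sum_{a_u\le0}a_u\Big).$$

Each factor is at most the corresponding product of the $1+a_u$. Arguments at infinity are covered by continuity.

For (a) we have $p_0=0$. Equality in the last step allows at most one nonzero $a_u$ of each sign, so some leg has $|y_u|=1$. Equality in Cauchy–Schwarz then forces all $|y_u|=1$, and the phases must agree. If two arguments are infinite, $W_z$ vanishes. If only $y_u$ is infinite, the ratio of the two sides is at most $p_u/\prod_{v\ne u}(1-p_v)$, which is less than one because $d\ge3$.

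For (b), note that if $\xi_u\ne0$, the non-real point $g_u$ traces a full circle under $e^{itX_u}$. The endpoints $e_1,e_2$ of the geodesic are inverse points for this circle. By Lemma 1 the moving points remain maximizers.

If $d=2$, one leg of a maximizer determines the other, so both legs move or neither does. If $d\ge3$, part (a) shows that all legs move together, on circles centred at $\zeta_u$. Finite inverse points for such a circle satisfy $(e_1-\zeta_u)(e_2-\zeta_u)>0$. The endpoints of a non-vertical geodesic through $c_u$ give $-h_u^2$ instead. ∎

We now join the vertices. Take a finite graph, a subgraph $K$ and $z\in\mathbb H$. At each vertex $x$ of $K$, absorb the edges outside $K$ into the potential

$$z_x=z+\sum_{u\sim x,\ xu\notin K}g_{u\to x}.$$

Equation (3) then defines a centre $c_{xu}$ for every edge $xu$ of $K$ at $x$.

The two ends of an edge are related by $c_{ux}=c_{xu}^*$. To see this, write $\alpha=g_{u\to x}$, $\beta=1/g_{x\to u}=\alpha-Z_x$, and let $p,\zeta,h$ be as in Eq. (3). Then

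$$\zeta=(1-p)\alpha+p\beta,\qquad\zeta^2+h^2=(1-p)|\alpha|^2+p|\beta|^2,\qquad p\operatorname{Im}\bar\beta=(1-p)\operatorname{Im}\alpha .$$

Hence $Q_{c_{xu}}$ is a positive multiple of $Q_\alpha+Q_{\bar\beta}$. Conjugating by $\sigma$ gives the same relation at the other end.

Call a configuration of points $\hat c_{xu}\in\mathbb H$ *admissible* if $\hat c_{ux}=\hat c_{xu}^*$, and use the same word for a corresponding field of tangent vectors. For such a field the matrices at the two ends of an edge are $X$ and $\sigma X\sigma$. Put $v=(g_{u\to x},1)$ and $v'=\sigma(g_{x\to u},1)$. By Eq. (1), the edge contributes

$$\frac{\det(Xv,v')}{\det(v,v')}\ \text{ to }\lambda_x,\qquad\frac{\det(v,Xv')}{\det(v,v')}\ \text{ to }\lambda_u .$$

These add up to $\operatorname{Tr}X=0$. For every admissible $\hat c=\exp_c\xi$ we therefore have

$$\sum_x\big[F_{z_x}(\hat c)-F_{z_x}(c)\big]=\sum_xD_x(\xi)\ge0 .\tag{4}$$

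The centres of the cavity solution thus minimize a convex function.

Two such minimizers can be arbitrarily far apart on a few edges. The next lemma allows us to compare them using only bounded displacements.

**Lemma 3.** *Let $c,c'\in\mathbb H^d$, $z\in\mathbb C$ and $M>0$. Put $\ell_u=\operatorname{dist}(c_u,c_u')$ and $t_u=\min(\ell_u/2,M)$. Let $\hat c_u$ and $\hat c'_u$ be the points of the segment $[c_u,c'_u]$ at distance $t_u$ from $c_u$ and from $c'_u$, respectively. Then, with an absolute constant $C_0$,*

$$F_z(\hat c)+F_z(\hat c')\le F_z(c)+F_z(c')+C_0\,d\,\mathbf 1\{\max_u\ell_u>2M\}.$$

*Proof.* If all $\ell_u\le2M$, this is midpoint convexity. For the general case, write $\lesssim$ for an inequality up to an additive $O(d)$.

In the orthonormal bases $(\zeta_u,1)/\sqrt{h_u}$, $(\sqrt{h_u},0)$, the only coefficients of $W_z$ that can be nonzero are $w=z+\sum_u\zeta_u$ and $h_1,\dots,h_d$, each divided by $\prod_u\sqrt{h_u}$. Hence

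$$F_z(c)=\log\Lambda(c)-\tfrac12\sum_u\log h_u+O(d),\qquad\Lambda(c)=\max(|w|,h_1,\dots,h_d).$$

Let the highest point of the $u$th segment have height $e^{\tau_u}$, and let it lie at distances $\alpha_u$ and $\beta_u$ from $c_u$ and $c'_u$. Geodesics are vertical lines or curves $\zeta_0+r\tanh s+ir/\cosh s$. This gives three facts.

- At distance $s$ from the highest point, the log-height is $\tau_u-s+O(1)$.
- Along any subsegment, the real part varies by at most a constant times the greatest height on that subsegment.
- If $\alpha_u,\beta_u\ge1$, the real parts of $c_u$ and $c'_u$ differ by at least $e^{\tau_u}$.

By the first fact, the log-heights of $\hat c_u,\hat c'_u$ exceed those of $c_u,c'_u$ by a total of $2\kappa_u+O(1)$, where $\kappa_u=\min(M,\alpha_u,\beta_u)$. Let $k_1\ge k_2$ be the two largest $\kappa_u$, with $k_2=0$ if $d=1$. Put

$$A=\max\big(\log\Lambda(c),\max_u(\tau_u-\alpha_u)\big),\qquad A'=\max\big(\log\Lambda(c'),\max_u(\tau_u-\beta_u)\big).$$

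These differ from $\log\Lambda(c)$ and $\log\Lambda(c')$ by $O(1)$. By symmetry assume $A\le A'$. It suffices to prove

$$\log\Lambda(\hat c)+\log\Lambda(\hat c')\lesssim A+A'+k_1+k_2 .\tag{5}$$

Let $y=\max(0,\max_u\tau_u-A')$. We claim that $\min(M,y)\lesssim k_2$. This is trivial for $y\le2$. Otherwise the highest leg has $\alpha_u,\beta_u\ge y$, so its real part changes by at least $e^{A'+y}$. The sum of all the changes is $w(c')-w(c)$, of modulus at most $2e^{A'}$. A second leg $v$ must therefore have $\tau_v\gtrsim A'+y$, and hence $\alpha_v,\beta_v\gtrsim y$. This proves the claim.

Now apply the second fact, moving from $c$ to $\hat c$, from $c'$ to $\hat c'$, and from $c$ to $\hat c'$. We obtain

$$\log\Lambda(\hat c)\lesssim A+x,\qquad x=\max\Big(0,\max_u\{\tau_u-\alpha_u-A+\min(\alpha_u,t_u)\}\Big),\tag{6}$$

$$\log\Lambda(\hat c')\lesssim A'+\min(M,y),\tag{7}$$

$$\log\Lambda(\hat c')\lesssim\max\Big(A,\max_u\{\tau_u-(t_u-\beta_u)_+\}\Big).\tag{8}$$

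If $x\le k_1$, then Eqs. (6) and (7) and the claim give Eq. (5).

Suppose that $x=k_1+\delta$ with $\delta>0$, attained on leg $v$. Then $x\le\min(\alpha_v,t_v)\le M$, so $k_1<M$. It follows that $\kappa_u=\min(\alpha_u,\beta_u)$ for every $u$, that $y\le k_1<M$, and that $\beta_v\le k_1$. Since $\alpha_v\ge2t_v-\beta_v$,

$$A'+y-A\ \ge\ \tau_v-A\ \ge\ x+\alpha_v-t_v\ \ge\ x+t_v-\beta_v\ \ge\ k_1+2\delta .\tag{9}$$

We check that every term in Eq. (8) is at most $A'+y-\delta$. For $A$ this follows from Eq. (9). For a leg $u$, write $\tau_u=A'+y-r$ with $r\ge0$. Only the case $r<\delta$ needs attention. Then $\alpha_u\ge\tau_u-A\ge k_1+2\delta-r>k_1$, so $\beta_u\le k_1$ and

$$t_u-\beta_u=\min\Big(M-\beta_u,\frac{\alpha_u-\beta_u}2\Big)\ge\delta-r,$$

as required. Adding the resulting bound to Eq. (6), and using $y\lesssim k_2$, gives Eq. (5). ∎

The random geometry of $T$ enters at the next step. Fix a conducting energy $E$. We use throughout that, in a unimodular graph, a property holding almost surely at the root holds almost surely at all vertices [21]. In particular, all messages of $T$ have finite limits at $E$. By Eq. (1) these limits are nonzero.

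A message is real exactly when all the messages feeding it are real. Hence $\mathbb P(\operatorname{Im}g(E)=0)$ is a fixed point, smaller than one, of the offspring generating function. It therefore equals the extinction probability. Thus a message is non-real exactly when its subtree is infinite.

Let the *backbone* $K$ of $T$ consist of the edges with an infinite tree on both sides. If $T$ is infinite, $K$ is almost surely a nonempty connected tree with all degrees at least two. Its potentials $z_x$ are real, and Eq. (3) defines its centres at energy $E$. A vertex of degree at least three in $K$ is a *branch vertex*.

**Lemma 4.** *Almost surely on survival, some edge $xu$ between two branch vertices has $\operatorname{Re}c_{xu}\ne0$. Consequently, an admissible tangent field on $K$ with $D_x(\xi)=0$ at every vertex is zero.*

*Proof.* Condition the root to have at least two children with infinite subtrees. Attaching one more leaf to the root preserves this event and gives an absolutely continuous change of law. It shifts the non-real number $-1/g(E)$ by the real number $-1/E\ne0$, and so changes $\arg g(E)$. Hence $\arg g(E)$ is not almost surely constant under the conditioning.

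With positive probability, therefore, a vertex $x$ has three children with infinite subtrees, two of which, $u$ and $u'$, are branch vertices with $\arg g_{u\to x}\ne\arg g_{u'\to x}$. This event depends only on the descendants of $x$. It occurs somewhere almost surely on survival, since the generation sizes tend to infinity. By Eq. (3), $\operatorname{Re}c_{xu}=0$ implies $\arg g_{u\to x}=\arg Z_x$. One of the two edges thus has the required property.

By Lemma 2(b) and connectedness, a field with all $D_x=0$ vanishes everywhere or nowhere. In the second case it is vertical at both ends of the edge just found. This is impossible, because $c\mapsto c^*$ maps the line $\operatorname{Re}c=\zeta$ to a vertical line only when $\zeta=0$. ∎

*Proof of Theorem 3.* Let $K_k$ consist of the edges of $G_k$ whose two non-backtracking trees both have depth at least $r_k$. At a fixed point of $\mathbb H$, messages are continuous under local convergence to $T$, by essential self-adjointness [11]. We can therefore let $r_k\to\infty$ and $\eta_k\downarrow0$ so slowly that $G_k$, marked with $K_k$ and with its messages at $E+i\eta_k$, converges to $T$ marked with $K$ and with its messages at $E$.

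On $K_k$, let $c$, $z_x$ and $D_x$ come from the messages at $E+i\eta_k$. Let $c'$ and $z'_x$ come from the messages $g'$ at $z_k$. The branches removed at a backbone vertex are finite trees, and $E\notin\mathbb A$. Hence $z_x$ and $z'_x$ have the same limit.

Mark each edge of $K_k$ with the distance $\ell\in[0,\infty]$ and the unit direction $\theta$ from $c$ to $c'$. Also record the messages $g'$ as points of the Riemann sphere. These marks lie in compact spaces. Along a subsequence they converge jointly with the others to a unimodular marked tree. It suffices to show that $g'=g$ in every such limit.

Fix $M\ge1$ and put $\xi^M=\min(\ell/2,M)\theta$. The configurations $\hat c=\exp_c\xi^M$ and $\hat c'$ of Lemma 3 are admissible. Equation (4) at $z_k$ gives $\sum_xF_{z'_x}(\hat c')\ge\sum_xF_{z'_x}(c')$. Combining this with Lemma 3, and with Eq. (4) at $E+i\eta_k$, we find

$$\sum_xD_x(\xi^M)\le C_0\sum_x\deg(x)\,\mathbf 1\{\max_u\ell_{xu}>2M\}+\sum_x|e_x|,$$

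where

$$e_x=\big[F_{z_x}(\hat c)-F_{z_x}(c)\big]-\big[F_{z'_x}(\hat c)-F_{z'_x}(c)\big].$$

The Lipschitz bound gives $|e_x|\le M\deg(x)$. By continuity of $F$, $e_{o_k}\to0$ in probability. The degrees are uniformly integrable, because their means converge. Setting $D_o=0$ off the backbone, we obtain in the limit

$$\mathbb E\,D_o(\xi^M)\le C_0\,\mathbb E\big[\deg(o)\,\mathbf 1\{\max_u\ell_{ou}\ge2M\}\big].\tag{10}$$

The right side is bounded in $M$. Convexity gives $D_o(\xi^M)\ge M\,D_o(\xi^M/M)$, and $\xi^M/M\to\mathbf 1\{\ell=\infty\}\theta$. By Fatou's lemma, $D_o$ vanishes on this limiting field. Lemma 4 shows that the field is zero, so every $\ell$ is finite.

The right side of Eq. (10) now tends to zero as $M\to\infty$. Fatou's lemma gives $D_o(\ell\theta/2)=0$, and Lemma 4 gives $\ell=0$. The two families of centres have the same limit.

It remains to identify the messages. By Lemma 2 and continuity, the limiting incoming messages $g'$ form a maximizer at every backbone vertex. At a branch vertex $x$, Lemma 2(a) and Eq. (1) give, for some $\varphi_x$,

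$$g'_{u\to x}-\zeta_{xu}=e^{i\varphi_x}\big(g_{u\to x}-\zeta_{xu}\big),\qquad\frac1{g'_{x\to u}}-\zeta_{xu}=e^{i\varphi_x}\Big(\frac1{g_{x\to u}}-\zeta_{xu}\Big),\tag{11}$$

where $\zeta_{xu}=\operatorname{Re}c_{xu}$.

Take the edge of Lemma 4 and write $c_{xu}=\zeta+ih$. Equation (11), used at both ends, puts $g'_{u\to x}$ on two circles through $g_{u\to x}$, both symmetric about the real axis. The first is centred at $\zeta$. For the second, $0$ and $1/\zeta_{ux}=\zeta+h^2/\zeta$ are inverse points. They are not inverse points for the first, since they lie on opposite sides of $\zeta$.

The circles are therefore distinct and meet only at $g_{u\to x}$ and its conjugate. Since $g'_{u\to x}$ lies in the closed upper half-plane, it equals $g_{u\to x}$. Thus $e^{i\varphi_x}=1$, and all messages on the backbone edges at $x$ agree.

Agreement on an edge passes through a branch vertex by Eq. (11). It passes through a vertex of backbone degree two because Eq. (1) then relates the two edges by Möbius maps. Hence it holds on all of $K$. Messages from finite subtrees agree because $E\notin\mathbb A$, and Eq. (1) determines the remaining ones. ∎

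We can now return to the energy levels.

*Proof of Theorem 1.* Let $p_\infty$ be the survival probability of $T$. Let $\mathcal E_j$ be the event that both of the following hold:

- the empirical law of depth-$j$ neighbourhoods is within $1/j$ of that of $T$ in total variation;
- the largest component has at least $(p_\infty-1/j)n$ vertices.

Here a depth-$j$ neighbourhood consists of the edges with an endpoint within distance $j-1$ of the root.

Then $\mathbb P(\mathcal E_j^c)\le e^{-J_jn}$ for some $J_j>0$ and all large $n$. For the first condition, moving one edge changes the number of neighbourhoods of a given type by a bounded amount, so Azuma's inequality applies. For the second, the size of the largest component of $G(n,2R/n)$, divided by $n$, obeys a large deviation principle at speed $n$ whose rate vanishes only at $p_\infty$ [22]. Conditioning that model to have $m$ edges costs a factor $e^{o(n)}$.

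Let $\mathcal F_{L,\vartheta}$ be the event that there are fewer than $\vartheta n$ vertex-disjoint cycles of length at most $L$. With $k=\lceil\vartheta n\rceil$, a first-moment bound gives

$$\mathbb P(\mathcal F_{L,\vartheta}^c)\le e^{o(n)}\Big(\sum_{l\le L}(2R)^l\Big)^k\Big/k!,$$

which decays faster than any exponential in $n$.

The upper bound follows once we find $j$ with the following property. For each interval $I\subset(E-1/j,E+1/j)$ there are $L$ and $\vartheta$ such that $N(I)\ge\rho_0|I|n$ on $\mathcal E_j\cap\mathcal F_{L,\vartheta}$ for all large $n$.

Suppose there is no such $j$. For each $j$ we get an interval $I_j$, with centre $E_j$ and length $2\delta_j$, for which the property fails. Choose a continuous $f:\mathbb R\to[0,1]$, supported in $(-1,1)$, with $\frac12\rho(E)\int f>\rho_0$. Put $f_j(\lambda)=f((\lambda-E_j)/\delta_j)$. We then choose, in this order:

1. a degree bound $\Delta_j\ge(2R+1)j/\delta_j$;
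2. a length $L_j$ such that, in every graph of maximum degree at most $\Delta_j$ and girth greater than $L_j$, the spectral measure $\mu_x$ at each vertex satisfies $|\int f_j\,d\mu_x-\int f_j\,d\tilde\mu_x|\le\delta_j/j$;
3. the threshold $\vartheta_j=\delta_j/(jL_j)$;
4. a graph $G_j\in\mathcal E_j\cap\mathcal F_{L_j,\vartheta_j}$, with $n_j\ge j$ vertices, such that $N(I_j)<2\rho_0\delta_jn_j$.

Step 2 is possible by polynomial approximation. Both measures are supported in $[-\Delta_j,\Delta_j]$, and their first $L_j$ moments agree.

Delete the vertices of degree greater than $\Delta_j$, and those of a maximal family of disjoint cycles of length at most $L_j$. For large $j$ this removes at most $2\delta_jn_j/j$ vertices. The remaining graphs still converge locally to $T$, and their mean degrees tend to $2R$. Let $V_j$ be what remains of the largest component. Cauchy interlacing and step 2 give

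$$N(I_j)\ge\sum_{x\in V_j}\int f_j\,d\tilde\mu_x-3\delta_jn_j/j,\tag{12}$$

where $\tilde\mu_x$ refers to the graph after deletion.

Apply Theorem 3 at $E_j+\delta_jw$, for $w$ in a countable dense subset of $\mathbb H$. The limit is the same function $g(E)$ of the tree for every $w$, so the convergence is joint. Convergence of Poisson integrals implies vague convergence of measures. Hence, jointly with the rooted graph,

$$\frac1{\delta_j}\int f_j\,d\tilde\mu_{o_j}\ \longrightarrow\ \frac{\operatorname{Im}g(E)}\pi\int f\qquad\text{in distribution.}$$

Any limit of the mark $\mathbf 1\{o_j\in V_j\}$ vanishes on finite trees and has mean at least $p_\infty$. It therefore equals the indicator of survival. Fatou's lemma and Eq. (12) now give

$$\liminf_j\frac{N(I_j)}{2\delta_jn_j}\ge\tfrac12\rho(E)\int f>\rho_0,$$

which contradicts step 4.

For the lower bound, shrink $U$ so that $0\notin U$, and choose an integer $L$ with $U\subset(-\sqrt L,\sqrt L)$. Take $h=\lfloor\varepsilon n\rfloor$ hubs, with $\varepsilon$ small, and attach $L$ private leaves to each. Place the other $m-Lh$ edges arbitrarily between the hubs and the $n-(L+1)h$ remaining vertices.

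The graph is bipartite, and its hub-to-non-hub matrix $B$ satisfies $BB^{\mathsf T}\ge L$. Every nonzero eigenvalue therefore has modulus at least $\sqrt L$. The number of such graphs is at least

$$\frac{(Lh)!}{(L!)^h}\binom{h(n-(L+1)h)}{m-Lh}\ge n^me^{-O(n)},$$

out of at most $n^me^{O(n)}$ graphs in total. ∎

In the localized phase, levels can be removed by deleting about one vertex for each of them. The selection below is an elementary form of restricted invertibility [23].

*Proof of Theorem 2.* Fix $\gamma,\vartheta\in(0,1)$ and a degree bound $\Delta$, to be chosen later. Put $\tau=\gamma\vartheta$ and $\kappa=\tau^{1/\gamma}$. Let $I=[t,t+\eta]$, and let $I^+$ be $I$ enlarged by $\gamma\eta$ at each end. Let $P$ be the spectral projection of $H$ onto $I$, of rank $\nu$. Define

$$S_0=\{x:\mu_x(I)\ge\vartheta,\ \deg x\le\Delta\},$$

$$Y_1=\sum_{x\notin S_0}\mu_x(I),\qquad Y_2=\sum_{x\in S_0}\int_{\mathbb R\setminus I^+}\frac{\eta\,d\mu_x(\lambda)}{\operatorname{dist}(\lambda,I)} .$$

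Select vertices $x\in S_0$ one at a time, as long as some $P\delta_x$ has squared distance at least $\tau$ from the span of the vectors already selected. Call the resulting set $S$. Taking the trace of the projection onto the part of $\operatorname{Ran}P$ orthogonal to the final span, and using $|S_0|\le\nu/\vartheta$, gives

$$0\le\nu-|S|\le\gamma\nu+Y_1 .$$

The Gram matrix $P_{SS}$ is at most the identity and has determinant at least $\tau^{|S|}$. So at most $\gamma\nu$ of its eigenvalues are below $\kappa$.

Consider the spectral subspace of $H$ lying to the left of $I^+$. A trace bound shows that, on a subspace of it of codimension at most $Y_2/\kappa$, every nonzero $v$ satisfies

$$\frac\eta\kappa\,\|v|_S\|^2<\langle v,(t-H)v\rangle .$$

At a further cost of $\gamma\nu$ dimensions, we may require $v|_S$ to lie in the spectral subspace where $P_{SS}\ge\kappa$. Then $u=-PP_{SS}^{-1}(v|_S)$ lies in $\operatorname{Ran}P$, cancels $v$ on $S$, and has $\|u\|^2\le\|v|_S\|^2/\kappa$. Hence $v+u$ is supported off $S$, and

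$$\langle v+u,(H-t)(v+u)\rangle<0 .$$

The same argument applies to the right of $I^+$. By the min–max principle, the number of eigenvalues of $G-S$ in $I$ is at most

$$N_{\rm all}(I^+\setminus I)+3\gamma\nu+Y_1+2Y_2/\kappa .\tag{13}$$

Suppose the endpoints of $I$ and $I^+$ are not atoms of $\bar\mu$. By local convergence, Eq. (13) is at most $(\Psi(t)+o(1))n$ with high probability. Here $\Psi(t)$ is the corresponding expectation at the root of $T$, with both threshold conditions on $\mu_o(I)$ taken non-strict.

We integrate $\Psi$ over those $t$ for which $I\subset U$. The first two terms contribute at most $5\gamma\eta$. The third contributes at most

$$\eta\,\mathbb E\int_U\mathbf 1\big\{\mu_o(\{\lambda\})\le\vartheta\ \text{ or }\ \deg o>\Delta\big\}\,d\mu_o(\lambda).$$

Since $\mu_o$ is pure point on $U$, we can choose $\vartheta$ and $\Delta$ to make this at most $\gamma\eta$. For the fourth, we bound $\mathbf 1\{\mu_o(I)\ge\vartheta\}$ by $\mu_o(I)/\vartheta$ and obtain

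$$\frac{2(1+1/\gamma)}{\kappa\vartheta}\,\eta\ \mathbb E\iint_{|\lambda-\lambda'|\ge\gamma\eta}\frac{\eta}{|\lambda-\lambda'|}\,d\mu_o(\lambda)\,d\mu_o(\lambda').$$

This is $o(\eta)$ by dominated convergence. Hence $\int\Psi\,dt\le7\gamma\eta$ for small $\eta$.

Take $\gamma=\delta^2/50$. By Markov's inequality, outside a set of $t$ of measure $\delta$ we have

$$\Psi(t)\le\delta\eta/2,\qquad\bar\mu(I)\le4\eta/\delta,\qquad0,\pm1\notin I .$$

For such $t$, with high probability, $G-S$ has at most $\delta\eta n$ eigenvalues in $I$, and at most $5\Delta\eta n/\delta$ edges meet $S$. Also with high probability, $G$ has at least $e^{-2R}n/2$ isolated vertices.

Remove the $j$ edges meeting $S$, and insert a matching of $j$ edges among the isolated vertices of $G$. The new graph has $m$ edges. Apart from eigenvalues $0$ and $\pm1$, its spectrum is that of $G-S$.

Some value of $j$ occurs, together with the above events, with probability at least $1/(2m+2)$. For small $\eta$, each such $G$ produces at least $(an^2)^j/j!$ new graphs, where $a=a(R)>0$. Each new graph arises from at most $\binom mjn^{2j}/j!$ graphs $G$. Therefore

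$$\mathbb P\big(N_{\rm all}(I)\le\delta\eta n\big)\ge\frac{a^j}{(2m+2)\binom mj}\ge\exp\big[-Cn\eta\log(1/\eta)\big].\qquad∎$$

In conclusion, the localization transition of a uniform random graph is visible in the cost of removing its energy levels. At every conducting energy and for every ratio $R>1/2$, emptying a window costs a fixed amount per vertex, however narrow the window is. In pure point spectrum the cost of depletion vanishes with the width. The quantity $\mathcal J(E)$ thus separates the two phases without fitting a spacing distribution.

These results take $n\to\infty$ with the window fixed, so they do not determine the spacing law on the scale $1/n$, including at the critical ratio. Theorem 2 takes pure point spectrum as its hypothesis, and singular continuous spectrum is not treated. The constant $J$ comes from a compactness argument and is not explicit. It would be interesting to find how $\mathcal J(E)$ behaves as the mobility edge is approached.
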